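\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathptmx}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\mm}{\mathfrak{m}}

\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\inom}{in}
\DeclareMathOperator{\gT}{gT}
\DeclareMathOperator{\gin}{gin}
\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\depth}{depth}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{lemma}[thm]{\bf Lemma}
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{prop}[thm]{\bf Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{\bf Definition}
\newtheorem{ex}[thm]{\bf Example}

\title{Regular Sequences and Generic Tropical Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
R\"omer and Schmitz proved that a graded ideal of positive depth is Cohen-Macaulay or almost-Cohen-Macaulay exactly when its generic tropical variety is, as a fan, a skeleton of the fan of projective space. We give a short proof which uses no generic initial ideals and works over every infinite field. One implication is a comparison of Hilbert series, and the other consists in dividing an element of a Gr\"obner basis by a variable. The same method yields their theorems on the depth and on the multiplicity.
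\end{abstract}

\maketitle

\section{Introduction}

Tropical geometry studies algebraic varieties by means of polyhedral objects attached to them; see \cite{MS} for an introduction. In the constant coefficient case these objects come from Gr\"obner basis theory. If $K$ is an infinite field and $I\subset K[x_1,\ldots,x_n]$ is a graded ideal, then the weight vectors whose initial ideal contains no monomial make up a subfan $T(I)$ of the Gr\"obner fan, the tropical variety of $I$.

A linear change of coordinates usually alters $T(I)$. R\"omer and Schmitz showed in \cite{RS12} that all sufficiently general coordinates lead to the same fan $\gT(I)$. If $\dim I=m$, its support is that of the $m$-skeleton $\Wc_n^m$ of the fan of projective space, pulled back to $\R^n$. In \cite{RS10} they studied how $\gT(I)$ subdivides this set. Their main theorem \cite[Theorem 4.9]{RS10} says that for $\depth(I)>0$ the fans $\gT(I)$ and $\Wc_n^m$ agree if and only if $\depth(I)\geq m-1$. The proof combines the description of the support with an analysis of all fans on that support, the invariance of depth under passage to the reverse lexicographic generic initial ideal, the structure of strongly stable ideals, and an approximation of term orders by weights. Later Kaveh, Manon and Murata \cite{KMM} computed the initial ideals along $\gT(I)$ in the Cohen-Macaulay case, using quasivaluations and a theorem of Rees on associated graded rings.

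The proof given here needs none of these tools. It rests on two observations which hold in any coordinates. If some variables form a regular sequence modulo $I$, then the initial ideal for a non-negative weight supported exactly on these variables is obtained by setting them equal to zero (Lemma \ref{restrict}). Conversely, if each of these variables is a non-zero-divisor and their unit vectors lie in a common Gr\"obner cone, then they form a regular sequence (Lemma \ref{divide}). Genericity enters only through prime avoidance. Apart from textbook facts we quote only that $\gT(I)$ is well defined, which is needed to state the theorem. Its support is determined along the way.

Several ingredients have predecessors. For Cohen-Macaulay ideals in generic coordinates the equality in Lemma \ref{restrict} is \cite[Corollary 1.2]{KMM}, and that paper also chooses linear forms one at a time as we do in Lemma \ref{coordinates}. The division in Lemma \ref{divide} is the argument familiar for the reverse lexicographic order from Bayer and Stillman \cite{BS}; see also \cite[Lemma 12.1]{ST}. Our point is that a Gr\"obner cone containing several unit vectors allows it for all the corresponding variables at once. The use of top-dimensional minimal primes to exclude monomials and to compute multiplicities comes from \cite{RS10,RS12}.

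Section 2 fixes notation and lists the facts we quote. Section 3 shows that $\gT(I)$ subdivides $\Wc_n^m$. In Section 4 we decide which cones of $\Wc_n^m$ remain undivided, and this completes the proof of the main theorem. Sections 5 and 6 deduce the other two theorems of \cite{RS10}, on the depth and on the multiplicity.

\section{Preliminaries}

Let $K$ be an infinite field, $S=K[x_1,\ldots,x_n]$, $\mm=(x_1,\ldots,x_n)$ and $[n]=\{1,\ldots,n\}$. As in \cite{RS10}, the dimension and the depth of a graded ideal $J$ mean those of $S/J$. For $B\subset[n]$ we write $x_B$ for the sequence of the variables $x_i$ with $i\in B$, in increasing order of the indices.

For $\omega\in\R^n$ the \emph{$\omega$-weight} of a term $cx^{\nu}$ is $\omega\cdot\nu$. The sum of the terms of least weight of a polynomial $f$ is denoted by $\inom_{\omega}(f)$, and $\inom_{\omega}(J)=(\inom_{\omega}(f):f\in J)$. We use three basic facts on a graded ideal $J$, for which we refer to \cite[Chapters 1 and 2]{ST}, where the opposite sign convention is used.

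\begin{enumerate}
\item[(G1)] The ideal $\inom_{\omega}(J)$ is graded and has the same Hilbert series as $J$, hence the same dimension. It does not change if a multiple of $(1,\ldots,1)$ is added to $\omega$.
\item[(G2)] The classes of weights with the same initial ideal are the relative interiors $\mathring{C}$ of the cones $C$ of a finite complete fan, the \emph{Gr\"obner fan} $\GF(J)$. For each cone $C$ there is a term order $\succ$ such that, for all $\omega\in C$ and all $f$ in the reduced Gr\"obner basis of $J$ for $\succ$, the leading term $\inom_{\succ}(f)$ has least $\omega$-weight among the terms of $f$. (See \cite[Propositions 2.3 and 2.4]{ST} and the description of the cones given there.)
\item[(G3)] For every term order $\succ$ the monomials outside $\inom_{\succ}(J)$, called \emph{standard monomials}, are a $K$-basis of $S/J$.
\end{enumerate}

The \emph{tropical variety} $T(J)$ is the subfan of $\GF(J)$ formed by the cones whose initial ideal contains no monomial.

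Throughout the paper $I\neq(0)$ is a graded ideal with
\[
m=\dim I>0\qquad\text{and}\qquad t=\depth(I).
\]
Note that $m<n$. By \cite[Theorem 1.1]{RS12} the fan $T(g(I))$ is the same for all $g$ in some non-empty Zariski-open set $U\subset\GL_n(K)$. This fan is the \emph{generic tropical variety} $\gT(I)$.

Let $e_1,\ldots,e_n$ be the unit vectors of $\R^n$. For a proper subset $B$ of $[n]$ put
\[
D_B=\cone(e_i:i\in B)+\R(1,\ldots,1).
\]
This cone has dimension $|B|+1$, and $\omega\in\mathring{D}_B$ if and only if $B=\{i:\omega_i>\min_k\omega_k\}$. In particular, the sets $\mathring{D}_B$ partition $\R^n$. The fan $\Wc_n^m$ consists of the cones $D_B$ with $|B|<m$. (In \cite{RS10} the cone $D_B$ is called $C_{[n]\setminus B}$.)

The support of a fan $\Fc$ is denoted by $|\Fc|$. A fan $\Ec$ \emph{refines} $\Fc$ if each relatively open cone of $\Ec$ lies in a relatively open cone of $\Fc$.

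\section{Initial Ideals on the set $|\Wc_n^m|$}

The goal of this section is to show that $\gT(I)$ is a subdivision of $\Wc_n^m$. Any one element of $U$ computes $\gT(I)$, so we start by choosing a convenient one.

\begin{lemma}\label{coordinates}
There exists $g\in U$ such that $J=g(I)$ and the rings $R_B=S/(J+(x_B))$ have the following properties.
\begin{enumerate}
\item If $|B|\leq m$, then $\dim R_B=m-|B|$.
\item If $|B|\leq t$, then $x_B$ is a regular sequence on $S/J$.
\end{enumerate}
\end{lemma}

\begin{proof}
We describe $g$ by the linear forms $l_i=g^{-1}(x_i)$. As $U$ is open and non-empty, there is a non-zero polynomial $F$ on $(S_1)^n$ such that every tuple $(l_1,\ldots,l_n)$ at which $F$ does not vanish comes from an element of $U$. Choose $l_1,\ldots,l_n$ in turn, such that $F(l_1,\ldots,l_k,\cdot,\ldots,\cdot)$ is not the zero polynomial and $l_k$ avoids all associated primes $P\neq\mm$ of the ideals $I+(l_i:i\in A)$ with $A\subset[k-1]$. This is possible because $K$ is infinite and each step excludes finitely many proper closed subsets of $S_1$.

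Both claims follow by induction on $|B|$, the case $B=\emptyset$ being trivial. Let $k=\max B$ and $A=B\setminus\{k\}$. By construction $x_k$ avoids all associated primes of $R_A$ other than $\mm$. If $|B|\leq m$, then $\dim R_A>0$, so $x_k$ lies in no minimal prime of $R_A$ and lowers the dimension by one. If $|B|\leq t$, then $\depth R_A=t-|A|>0$, so $\mm$ is not associated to $R_A$ and $x_k$ is a non-zero-divisor on $R_A$.
\end{proof}

From now on $J$ and $R_B$ are as in Lemma \ref{coordinates}, so that $T(J)=\gT(I)$. For $f\in S$ let $f_B$ be the result of setting the variables $x_B$ equal to zero, and let $J_B\subset S$ be the ideal generated by all $f_B$ with $f\in J$. Then
\begin{equation}\label{poly}
S/J_B\ \text{ is the polynomial ring over $R_B$ in the variables $x_B$.}
\end{equation}

\begin{lemma}\label{restrict}
Let $\omega\in\mathring{D}_B$. Then $J_B\subset\inom_{\omega}(J)$, with equality if $x_B$ is a regular sequence on $S/J$.
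\end{lemma}

\begin{proof}
We may assume $\min_k\omega_k=0$. A term then has positive weight if it involves one of the variables $x_B$, and weight zero otherwise. So $f_B$ is either $0$ or $\inom_{\omega}(f)$, which gives the inclusion. If $x_B$ is regular, passing from $S/J$ to $R_B$ multiplies the Hilbert series by $(1-z)^{|B|}$, and adjoining $|B|$ variables divides it by the same factor. By \eqref{poly} and (G1) the ideals $J_B$ and $\inom_{\omega}(J)$ have the same Hilbert series, so they are equal.
\end{proof}

Even when the inclusion is strict, it controls the components of top dimension.

\begin{lemma}\label{primes}
Let $\omega\in\mathring{D}_B$ with $|B|<m$, and let $P\supset\inom_{\omega}(J)$ be a prime ideal of dimension $m$. Then $P$ is generated by forms in the variables $x_j$ with $j\notin B$, and $P$ contains no monomial.
\end{lemma}

\begin{proof}
We have $J_B\subset P$, and $\dim J_B=m$ by \eqref{poly} and Lemma \ref{coordinates}(1). So $P$ is a minimal prime of $J_B$, and in particular graded. The ideal generated by $P\cap K[x_j:j\notin B]$ is a prime between $J_B$ and $P$, hence equal to $P$. This proves the first claim and shows that $x_i\notin P$ for $i\in B$. For $j\notin B$ the ring $S/(J_B+(x_j))$ is a polynomial ring in $|B|$ variables over $R_{B\cup\{j\}}$. It has dimension $m-1$, so $x_j\notin P$. A prime ideal containing no variable contains no monomial.
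\end{proof}

The two lemmas give both the support of $\gT(I)$, first found in \cite{RS12}, and the refinement statement \cite[Corollary 3.8]{RS10}.

\begin{prop}\label{refines}
The fan $\gT(I)$ has support $|\Wc_n^m|$ and refines $\Wc_n^m$.
\end{prop}

\begin{proof}
If $|A|\geq m$ and $j\notin A$, then $x_j$ is nilpotent in the zero-dimensional graded ring $R_A$. This means that
\begin{equation}\label{power}
f_A\ \text{ is a power of $x_j$ for some } f\in J.
\end{equation}
Let $\omega\in\mathring{D}_B$ and $L=\inom_{\omega}(J)$. If $|B|\geq m$, then $L$ contains a monomial by \eqref{power} and Lemma \ref{restrict}. If $|B|<m$, choose a prime $P\supset L$ of dimension $m$, which exists by (G1). By Lemma \ref{primes} there is no monomial in $P$, hence none in $L$. This determines the support.

It remains to show that for $|B|<m$ the ideal $L$ determines $B$. Let $p_i$ be the $i$th unit vector of $K^n$. We claim that
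\[
B=\{i:\text{all elements of $L$ vanish at }p_i\}.
\]
For $i\in B$ the ideal $P\supset L$ is generated by forms of positive degree not involving $x_i$, and these vanish at $p_i$. For $j\notin B$ apply \eqref{power} to $A=[n]\setminus\{j\}$, which has $n-1\geq m$ elements. We obtain $f\in J$ with $f(p_j)=1$. Then $f_B\in L$ and $f_B(p_j)=1$.
\end{proof}

\section{Cohen-Macaulay and Almost-Cohen-Macaulay Ideals}

The ideal $I$ is \emph{Cohen-Macaulay} if $t=m$ and \emph{almost-Cohen-Macaulay} if $t=m-1$. Since always $t\leq m$, one of the two holds exactly when $t\geq m-1$. To read this inequality from the fan we need a converse to Lemma \ref{restrict}. Like that lemma, it makes no use of our choice of coordinates.

\begin{lemma}\label{divide}
Let $B\subset[n]$. Suppose that each $x_i$ with $i\in B$ is a non-zero-divisor on $S/J$, and that one cone of $\GF(J)$ contains all $e_i$ with $i\in B$. Then $x_B$ is a regular sequence on $S/J$.
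\end{lemma}

\begin{proof}
Take a term order $\succ$ for this cone as in (G2). Let $f$ belong to the reduced Gr\"obner basis and let $i\in B$. The $e_i$-weight of a term is its degree in $x_i$. So if $x_i$ divided $\inom_{\succ}(f)$, it would divide every term of $f$. As $x_i$ is a non-zero-divisor, we would get $f/x_i\in J$, although $\inom_{\succ}(f)$ is a minimal generator of $\inom_{\succ}(J)$.

Thus no minimal generator of $\inom_{\succ}(J)$ involves any of the variables $x_B$. The standard monomials are therefore the products of an arbitrary monomial in $x_B$ and a standard monomial in the other variables. By (G3) the ring $S/J$ is a free $K[x_B]$-module, so $x_B$ is a regular sequence on it.
\end{proof}

We can now tell which cones of $\Wc_n^m$ are not subdivided.

\begin{prop}\label{cones}
Let $|B|<m$.
\begin{enumerate}
\item If $|B|\leq t$, then $D_B$ is a cone of $\gT(I)$.
\item If $t>0$ and $D_B$ is a cone of $\gT(I)$, then $|B|\leq t$.
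\end{enumerate}
\end{prop}

\begin{proof}
(1) By Lemma \ref{coordinates}(2) and Lemma \ref{restrict} we have $\inom_{\omega}(J)=J_B$ for all $\omega\in\mathring{D}_B$. So $\mathring{D}_B\subset\mathring{C}$ for a cone $C$ of $\GF(J)$. By Proposition \ref{refines} this cone belongs to $\gT(I)$ and satisfies $\mathring{C}\subset\mathring{D}_B$. Hence $C=D_B$.

(2) Since $t>0$, every variable is a non-zero-divisor on $S/J$ by Lemma \ref{coordinates}(2). The cone $D_B$ contains $e_i$ for all $i\in B$. So $x_B$ is a regular sequence by Lemma \ref{divide}, and $|B|\leq t$.
\end{proof}

The main theorem follows at once.

\begin{thm}[{\cite[Corollary 4.7 and Theorem 4.9]{RS10}}]\label{main}
Let $(0)\neq I\subset K[x_1,\ldots,x_n]$ be a graded ideal of dimension $m>0$. If $I$ is Cohen-Macaulay or almost-Cohen-Macaulay, then $\gT(I)=\Wc_n^m$ as a fan. If $\depth(I)>0$, the converse holds as well.
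\end{thm}

\begin{proof}
If $t\geq m-1$, then every cone of $\Wc_n^m$ is a cone of $\gT(I)$ by Proposition \ref{cones}(1). The two fans have the same support, so they are equal. Conversely, if they are equal and $t>0$, then Proposition \ref{cones}(2) for a set $B$ with $m-1$ elements gives $t\geq m-1$.
\end{proof}

The assumption on the depth cannot be omitted.

\begin{ex}
For $n\geq3$ the ideal $I=x_1\mm$ has dimension $n-1$ and depth $0$, so it is neither Cohen-Macaulay nor almost-Cohen-Macaulay. For general $g$ we have $g(I)=l\mm$ with a linear form $l$ involving all variables. The initial ideal on $\mathring{D}_B$ is $l_B\mm$, and hence $\gT(I)=\Wc_n^{n-1}$ as a fan.
\end{ex}

\section{Recovering the Depth}

When the depth is positive and smaller than $m-1$, Proposition \ref{cones} gives its exact value. A different procedure, which depends on a degree bound for generic initial ideals, is described in \cite[Remark 5.10]{RS10}.

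\begin{cor}
If $0<\depth(I)<m-1$, then
\[
\depth(I)=\max\{|B|:D_B\text{ is a cone of }\gT(I)\}.
\]
\end{cor}

For a special class of ideals R\"omer and Schmitz express the depth by means of certain subdivisions of $\Wc_n^m$. We derive this formula next. The class is defined through generic initial ideals, so these appear here for the first time.

\begin{defn}
The ideal $I$ is a \emph{maximal-gdepth} ideal if $\depth(\gin_{\succ}(I))=\depth(I)$ for all term orders $\succ$. For $0<s<m-1$ let $\Wc_n^{m,s}$ be the fan with the maximal cones
\[
D_{B,E}=\{\omega\in D_B:\omega_j\leq\omega_i\text{ for all }i\in E,\ j\notin E\},
\]
where $E\subset B$, $|E|=s$ and $|B|=m-1$.
\end{defn}

We quote three more facts. By \cite[Theorem 3.1]{RS12} the set $U$ can be chosen such that $\inom_{\succ}(g(I))=\gin_{\succ}(I)$ for all $g\in U$ and all term orders, and we assume that this has been done. If $x_{i_1}\succ\cdots\succ x_{i_n}$, then every associated prime of $\gin_{\succ}(I)$ has the form $(x_{i_1},\ldots,x_{i_k})$; see \cite[Theorem 15.20 and Corollary 15.25]{E}. Finally, the depth of a graded ideal is at most the dimension of any of its associated primes; see \cite[Proposition 1.2.13]{BH}.

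\begin{lemma}\label{pure}
Each maximal cone $C$ of $\gT(I)$ satisfies $\mathring{C}\subset\mathring{D}_B$ for some $B$ with $|B|=m-1$.
\end{lemma}

\begin{proof}
By Proposition \ref{refines} the cones of $\gT(I)$ with this property cover all $\mathring{D}_B$ with $|B|=m-1$. Their union is closed, so it is all of $|\gT(I)|$. Hence one of them meets $\mathring{C}$. It has $C$ as a face, and so it equals $C$.
\end{proof}

\begin{thm}[{\cite[Theorem 5.9]{RS10}}]
If $I$ is a maximal-gdepth ideal and $0<\depth(I)<m-1$, then $\depth(I)$ is the least $s$ for which $\gT(I)$ refines $\Wc_n^{m,s}$.
\end{thm}

\begin{proof}
By Proposition \ref{cones}(1) some cone of $\gT(I)$ contains $t$ of the vectors $e_i$, whereas $e_i\in D_{B,E}$ forces $i\in E$. So $\gT(I)$ does not refine $\Wc_n^{m,s}$ for $0<s<t$.

For $s=t$ it suffices to show that each maximal cone $C$ of $\gT(I)$ lies in a cone of $\Wc_n^{m,t}$. Indeed, if one cone lies in another, then its relative interior lies in that of the smallest face containing it. Choose an $n$-dimensional cone $C'\supset C$ of $\GF(J)$. Its initial ideal $M$ is a generic initial ideal of $I$, so $\depth(M)=t$. Let $E$ be the set of all $i$ such that $x_i$ is a non-zero-divisor on $S/M$. These variables occur in no minimal generator of the monomial ideal $M$. So they form a regular sequence, and $|E|\leq t$.

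Let $\omega\in\mathring{C}'$ have distinct coordinates $\omega_{i_1}<\cdots<\omega_{i_n}$. Then $M=\gin_{\succ}(I)$ for a term order with $x_{i_1}\succ\cdots\succ x_{i_n}$. Each associated prime of $M$ is thus of the form $(x_{i_1},\ldots,x_{i_k})$ with $k\leq n-t$. It follows that $E=\{i_{n-t+1},\ldots,i_n\}$. Such $\omega$ are dense in $C'$, so the inequalities $\omega_j\leq\omega_i$ for $i\in E$, $j\notin E$ hold on all of $C'$. By Lemma \ref{pure} we have $\mathring{C}\subset\mathring{D}_B$ with $|B|=m-1>t$. The $t$ largest coordinates of a point of $\mathring{C}$ have their indices in $B$, so $E\subset B$ and $C\subset D_{B,E}$.
\end{proof}

\section{Multiplicities}

In this section $K$ is algebraically closed, as it is in \cite{RS10}. For a graded ideal $L$ of dimension $m$ write the Hilbert series of $S/L$ as $Q(z)/(1-z)^m$. The \emph{multiplicity} of $L$ is $m(L)=Q(1)$. The associativity formula \cite[Corollary 4.7.8]{BH} states that
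\begin{equation}\label{assoc}
m(L)=\sum_P\ell((S/L)_P)\,m(P),
\end{equation}
where $\ell$ denotes length and $P$ runs through the $m$-dimensional minimal primes of $L$.

\begin{defn}[{\cite[Definition 6.1]{RS10}}]
Let $C$ be a maximal cone of the tropical variety of an $m$-dimensional graded ideal, and let $L$ be the initial ideal on $\mathring{C}$. The \emph{intrinsic multiplicity} $m(C)$ is the sum of the lengths $\ell((S/L)_P)$ over those $m$-dimensional minimal primes $P$ of $L$ which contain no monomial.
\end{defn}

The number $m(C)$ depends on the ideal and not only on the fan. So this time we have to treat all $g\in U$, and not just the element chosen in Lemma \ref{coordinates}. We keep the set $U$ of Section 5, which is the one used in \cite{RS10}.

\begin{lemma}\label{all}
Lemma \ref{coordinates}(1) and Lemma \ref{primes} hold for $J=g(I)$ with any $g\in U$.
\end{lemma}

\begin{proof}
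Given $B$, take a term order $\succ$ in which, among monomials of the same degree, those not involving $x_B$ are the largest. For a form $f$ with $f_B\neq0$ we then have $\inom_{\succ}(f_B)=\inom_{\succ}(f)$. Hence $\inom_{\succ}(g(I)+(x_B))=\gin_{\succ}(I)+(x_B)$, and $\dim R_B$ is the same for all $g\in U$. This gives Lemma \ref{coordinates}(1), and no other property of $g$ was used in Lemma \ref{primes}.
\end{proof}

\begin{thm}[{\cite[Theorem 6.8]{RS10}}]
For every $g\in U$ all maximal cones $C$ of $T(g(I))$ have intrinsic multiplicity $m(C)=m(I)$.
\end{thm}

\begin{proof}
By Lemma \ref{pure} we have $\mathring{C}\subset\mathring{D}_B$ with $|B|=m-1$. Let $L$ be the initial ideal of $g(I)$ on $\mathring{C}$, and let $P$ be an $m$-dimensional minimal prime of $L$. By Lemmas \ref{primes} and \ref{all} the ideal $P$ contains no monomial and is extended from a graded prime of $K[x_j:j\notin B]$ of dimension $m-|B|=1$. By the Nullstellensatz the latter is the ideal of a line through the origin. So $P$ is generated by linear forms, and $m(P)=1$. Now \eqref{assoc} and (G1) give $m(C)=m(L)=m(I)$.
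\end{proof}

\end{document}
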